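# A short proof of the first-order limit law for graphs of bounded maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koponen proved that graphs of maximum degree at most $R$ obey a labelled first-order limit law, and an unlabelled law with the same limits when $R\le1$ or $R\ge5$. We derive both laws from one elementary estimate, obtained by adding and deleting a single edge. The proof uses no configuration model, no enumeration by degree sequence and no external theorem on random graphs. It also settles the unlabelled cases $R=2,3,4$ that her paper left open.

## 1. Introduction

Fix an integer $R\ge0$. Let $\mathcal G_{n,R}$ be the set of simple graphs on $[n]=\{1,\dots,n\}$ with maximum degree at most $R$. For a first-order sentence $\varphi$ about graphs, let $P_n(\varphi)$ be the proportion of graphs in $\mathcal G_{n,R}$ that satisfy $\varphi$. Let $P_n^*(\varphi)$ be the corresponding proportion of isomorphism classes.

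**Theorem 1.** *For every $R\ge0$ and every $\varphi$, as $n\to\infty$:*

*(i) $P_n(\varphi)$ converges.*

*(ii) If $R\ne2$, then $P_n^*(\varphi)$ converges to the same limit.*

*(iii) If $R=2$, then $P_n^*(\varphi)$ converges to $0$ or $1$.*

### Previous work

Koponen [9, Theorem 4.1] proved (i), and proved (ii) for $R\le1$ and $R\ge5$. Hers is the only proof I know. It first locates the typical degree sequences through a series of asymptotic estimates for multigraphs, and transfers these to simple graphs. It then conditions on the degree sequence, counts small subgraphs in the configuration model, and plays an Ehrenfeucht–Fraïssé game. The unlabelled part invokes the automorphism theorem of McKay and Wormald [12].

Limit laws for prescribed degree sequences are due to Lynch [11], as corrected by Larrauri and Perarnau [10]. They do not apply here, because the degrees $R-1$ and $R-2$ occur with vanishing frequency. Automorphisms for prescribed degrees are studied in [2, 4, 12], where [4, 12] allow some vertices of degree 1 or 2.

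### What is new

The main contribution is the proof. Lemma 2 says that lowering the degree bound of one vertex from $j$ to $j-1$ multiplies the number of graphs by about $j/\sqrt N$, where $N$ is the sum of all the bounds. Applying it a bounded number of times gives all small-subgraph statistics, and hence (i). Applying it an unbounded number of times bounds the expected number of automorphisms, and hence gives (ii). The typical degree sequence is never needed.

Sections 2–5 prove (i) and (ii), including the cases $R=3,4$ of (ii), which I have not seen stated elsewhere. Section 6 proves (iii), which also follows from general results of Compton [6] and Bell [1], and recovers Koponen's structure theorems.

The case $R=1$ of Lemma 2 is a weaker form of an inequality of Chowla, Herstein and Moore [5] for involution numbers. The moment arguments in Section 3 are the standard ones for subgraph counts [3]. The idea in Section 5 of counting orbits of edges that meet the support of a permutation comes from [2, 12]; see also [4].

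### Tools and notation

We use two textbook facts. Write $(x)_j=x(x-1)\cdots(x-j+1)$.

**Method of moments** [3, Theorem 1.23]. Let $Y_1,\dots,Y_m$ be non-negative integer random variables depending on $n$. If $\mathbb E\prod_i(Y_i)_{k_i}\to\prod_i\lambda_i^{k_i}$ for all $k_1,\dots,k_m\ge0$, then the $Y_i$ converge jointly to independent Poisson variables with means $\lambda_i$.

**Hanf's theorem** [7, 8]. The *$r$-ball* of a vertex $x$ is the subgraph induced by the vertices within distance $r$ of $x$, rooted at $x$. Let $X_\tau$ count the vertices whose $r$-ball has isomorphism type $\tau$. For every $\varphi$ and $R$ there are $r,t\ge1$ such that, among finite graphs of maximum degree at most $R$, the truth of $\varphi$ depends only on the numbers $\min(X_\tau,t)$. The appendix recalls the short proof.

The case $R=0$ is trivial, so assume $R\ge1$. "Whp" means with probability tending to 1, and $\operatorname{aut}$ denotes the number of automorphisms.

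## 2. The ratio lemma

For $b\in\{0,\dots,R\}^n$, let $\mathcal G(b)$ be the set of graphs on $[n]$ with $\deg v\le b_v$ for all $v$. Put $Z(b)=|\mathcal G(b)|$ and $|b|=\sum_v b_v$. Let $\delta_v$ be the $v$th unit vector.

**Lemma 2.** *If $b_v\ge1$, then $p_v=Z(b-\delta_v)/Z(b)$ satisfies*
$$\left|\frac{b_v}{p_v}-\sqrt{|b|}\right|\le4R.$$

*Proof.* Put $N=|b|$ and choose a graph uniformly from $\mathcal G(b)$. Call a vertex $w$ *open* if $\deg w<b_w$. Let $U$ be the number of open vertices and put $u(b)=\mathbb EU$. Then $p_v=\mathbb P(v\text{ is open})$ and $u(b)=\sum_vp_v$, where sums run over the $v$ with $b_v\ge1$.

Let $A_v$ be the number of new edges at $v$ that could individually be added without leaving $\mathcal G(b)$. Adding the edge $vw$ is a bijection from the graphs to which it can be added onto the graphs that contain it. Hence $\mathbb EA_v=\mathbb E\deg v$, that is,
$$b_v=\mathbb E\,[A_v+b_v-\deg v].$$
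If $v$ is not open, the bracket is $0$. If $v$ is open, then $U-R\le A_v\le U-1$ and $1\le b_v-\deg v\le R$, so the bracket is within $R-1$ of $U$. Therefore
$$\bigl|\,b_v/p_v-\mathbb E[U\mid v\text{ is open}]\,\bigr|\le R-1.\tag{1}$$
Given that $v$ is open, the graph is uniform in $\mathcal G(b-\delta_v)$. Lowering $b_v$ by one changes $U$ by at most one, so
$$\bigl|\,b_v/p_v-u(b-\delta_v)\,\bigr|\le R.\tag{2}$$

Multiply (1) by $p_v$ and sum over $v$. This gives
$$N\ge\mathbb E[U^2]-Ru(b)\ge u(b)^2-Ru(b).$$
Thus $u(b)\le\sqrt{|b|}+R$ for every $b$, the case $b=0$ being trivial. Applying this to $b-\delta_v$ in (2) gives
$$b_v/p_v\le\sqrt N+2R.$$
Consequently $u(b)=\sum_vp_v\ge N/(\sqrt N+2R)$, so $u(b)\ge\sqrt{|b|}-2R$, again for every $b$. Applying this to $b-\delta_v$ in (2) gives
$$b_v/p_v\ge\sqrt{N-1}-3R\ge\sqrt N-4R.\qquad\square$$

Write $\mathbf R=(R,\dots,R)$. For $a\in\{0,\dots,R\}^n$, put $q(a)=Z(\mathbf R-a)/Z(\mathbf R)$. Lowering the bounds one unit at a time, we get from Lemma 2
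$$q(a)\sim\prod_v\frac{(R)_{a_v}}{(Rn)^{a_v/2}}\qquad\text{uniformly for bounded }|a|.\tag{3}$$
The lemma also gives $p_v\sqrt{|b|}\le b_v+4Rp_v\le5R$, and hence $q(a)\le(5R)^{|a|}/\sqrt{(Rn)_{|a|}}$. Since $(N)_j\ge(N/e)^j$ for $0\le j\le N$, we obtain, with $C=5\sqrt{eR}$,
$$q(a)\le(C/\sqrt n)^{|a|}\qquad\text{for all }a.\tag{4}$$

From now on, $G$ is uniform in $\mathcal G_{n,R}=\mathcal G(\mathbf R)$.

## 3. Small subgraphs

A *pattern* $H$ is a finite graph with an integer $h_v\ge0$ at each vertex, called its number of *stubs*, such that the *total degree* $a_v=\deg_Hv+h_v$ is at most $R$. Isomorphisms must preserve the numbers $h_v$. We regard $G$ as a pattern by giving each vertex $R-\deg_Gv$ stubs.

A *copy* of $H$ in $G$ is a pattern isomorphic to $H$ that is obtained from $G$ by deleting vertices, edges and stubs. Let $Y_H$ be the number of copies, and put
$$\chi(H)=\sum_v\Bigl(1-\frac{a_v}2\Bigr)=|V(H)|-|E(H)|-\frac12\sum_vh_v.$$

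**Lemma 3.** *For every fixed pattern $H$,*
$$\mathbb EY_H\sim\frac1{\operatorname{aut}H}\prod_{v\in V(H)}\frac{n\,(R)_{a_v}}{(Rn)^{a_v/2}}=\Theta\bigl(n^{\chi(H)}\bigr).$$
*For fixed $H_1,\dots,H_k$, the expected number of tuples of vertex-disjoint copies of $H_1,\dots,H_k$ is asymptotic to $\prod_i\mathbb EY_{H_i}$.*

*Proof.* There are $(n)_{|V(H)|}/\operatorname{aut}H$ ways to place $H$ on $[n]$. Fix one, and put $a_v=0$ outside it. Deleting its edges is a bijection from the graphs that contain this copy onto the graphs in $\mathcal G(\mathbf R-a)$ that use no edge of it.

At most $Z(\mathbf R-a-\delta_v-\delta_w)$ graphs in $\mathcal G(\mathbf R-a)$ use a given edge $vw$, and none do if $a_v=R$ or $a_w=R$. By (3), this is a fraction $O(1/n)$ of them. So the copy is present with probability asymptotic to $q(a)$, and (3) gives the formula. The second statement follows in the same way, because (3) is a product over vertices. $\square$

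A *core* is a connected pattern with all total degrees equal to 2. Thus a core is a cycle, a path with one stub at each end, or a single vertex with two stubs.

**Lemma 4.** *Let $H$ be a fixed pattern.*

*(a) If $\chi(H)<0$, then whp $Y_H=0$.*

*(b) If $H$ is connected and $\chi(H)>0$, then $Y_H/\mathbb EY_H\to1$ in probability.*

*(c) For finitely many non-isomorphic cores $K$, the $Y_K$ converge jointly to independent Poisson variables with means $(R-1)^{|V(K)|}/\operatorname{aut}K$.*

*Proof.* (a) Apply Lemma 3 and Markov's inequality.

(b) Degrees are bounded, so each copy of $H$ meets $O(1)$ copies of $H$. By Lemma 3,
$$\mathbb E[Y_H^2]=(1+o(1))(\mathbb EY_H)^2+O(\mathbb EY_H).$$
Since $\mathbb EY_H\to\infty$, Chebyshev's inequality applies.

(c) By Lemma 3, $\mathbb EY_K$ tends to the stated mean. A joint factorial moment counts tuples of distinct copies of cores, and the vertex-disjoint tuples contribute the required product of means.

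For any other tuple, form the union of its copies, taking the largest number of stubs at each vertex. All total degrees in the union are at least 2. If all were exactly 2, then two copies sharing a vertex would have the same edges and stubs there, and would coincide by connectedness. So the union has $\chi<0$. There are finitely many possible unions, and each copy of one arises from $O(1)$ tuples. These tuples therefore contribute $o(1)$, and the method of moments applies. $\square$

## 4. The labelled law

Take $r,t$ from Hanf's theorem. From now on a ball also records the stubs that its vertices have in the whole graph. This only refines the types, so Hanf's theorem still holds.

There are finitely many types $\tau$ of $r$-balls in graphs of maximum degree at most $R$. Each is a connected rooted pattern whose vertices at distance less than $r$ from the root have total degree $R$. We determine $X_\tau$ according to the sign of $\chi(\tau)$.

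**If $\chi(\tau)<0$, then whp $X_\tau=0$.** This is Lemma 4(a).

**If $\chi(\tau)>0$, then whp $X_\tau\ge t$.** By Lemma 4(b), whp $G$ contains $\Theta(n^{\chi(\tau)})$ copies of the unrooted pattern $\tau$. Root each copy as in $\tau$. Its vertices at distance less than $r$ from the root already have all their edges, so the ball of the root has the same vertex set as the copy.

Either this ball equals the copy, or it has extra edges or stubs and hence smaller $\chi$. By Lemma 3, the expected number of copies of the second kind is $O(n^{\chi(\tau)-1/2})$. So whp at least $t$ copies are balls of type $\tau$.

**If $\chi(\tau)=0$, then whp $X_\tau=\kappa_\tau Y_K$ for a fixed core $K$ and a constant $\kappa_\tau$.** Here $\tau$ is unicyclic with no stubs, or a tree with two stubs. In either case it contains exactly one core, $K$.

For any copy of $K$ in $G$, let $D$ be the pattern induced by $G$ on the vertices within distance $2r$ of it. Its size is bounded, so by Lemma 4(a), whp every such $D$ has $\chi(D)\ge0$. Build $D$ from $K$ by adding the other vertices in breadth-first order, each with one edge. This keeps $\chi=0$. Any further edge or stub would make $\chi$ negative, so there is none.

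Thus $D$ is $K$ with stub-free trees attached, and all its vertices at distance less than $2r$ from $K$ have total degree $R$. This determines $D$ up to isomorphism. Every $r$-ball containing the copy of $K$ lies inside $D$. So each copy of $K$ lies in the same number $\kappa_\tau$ of balls of type $\tau$, and double counting gives $X_\tau=\kappa_\tau Y_K$.

By these three statements and Hanf's theorem, whp the truth value of $\varphi$ equals a fixed function of finitely many core counts $Y_K$. These integer variables converge jointly in distribution by Lemma 4(c). Hence $P_n(\varphi)$ converges, which proves Theorem 1(i). $\square$

## 5. The unlabelled law

**Lemma 5.** *If $R\ge3$, then $\mathbb E\operatorname{aut}G=1+O(n^{-1/2})$.*

*Proof.* Fix a permutation $\sigma\ne\mathrm{id}$ of $[n]$. Let $S$ be the set of vertices it moves, put $s=|S|$, and let $c\le s/2$ be the number of its cycles on $S$. Mark one vertex in each of these cycles.

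Suppose $\sigma$ is an automorphism of $G$. Then the set $F$ of edges meeting $S$ is a union of $\sigma$-orbits. Let $m\le Rs$ be the number of edges of $F$ with exactly one end in $S$.

*The probability of a given $F$.* The graph $G-F$ has degree $0$ on $S$, and degree at most $R-\deg_Fv$ at every other vertex $v$. The degree bounds have dropped by $Rs+m$ in total. By (4), the probability is at most $(C/\sqrt n)^{Rs+m}$.

*The number of possible $F$ for a given $m$.* We distinguish three kinds of orbit in $F$.

- An *outer* orbit joins a cycle to a fixed vertex. It has at least two edges, so there are at most $m/2$ outer orbits.
- A *diametral* orbit joins the opposite vertices of one even cycle.
- Every other orbit is *inner*. If it joins two different cycles, it has an edge at the marked vertex of each. If it lies in one cycle with marked vertex $x$, it contains two distinct edges $\{x,\sigma^ix\}$ and $\{x,\sigma^{-i}x\}$. The degrees of the marked vertices sum to at most $Rc$, so there are at most $Rc/2$ inner orbits.

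Give each marked vertex $R$ boxes. From each orbit choose one edge at a marked vertex, and write its other end in a box of that vertex. This record determines $F$. Each box is empty, outer, diametral or inner, and then has at most $1$, $n$, $1$ or $s$ possible contents respectively. So there are at most $4^{Rc}n^{m/2}s^{Rc/2}$ possible sets $F$.

When we multiply the two bounds, the factors $n^{\pm m/2}$ cancel. Summing over $0\le m\le Rs$ gives, for a constant $C_1=C_1(R)$,
$$\mathbb P(\sigma\text{ is an automorphism of }G)\le C_1^s\,(s^c/n^s)^{R/2}.$$

*The number of possible $\sigma$ for given $s$ and $c$.* Writing the cycles one after another gives a sequence of $s$ vertices cut into blocks, and each $\sigma$ arises in at least $c!$ ways. Since $s^c/c!\le e^s$, the number of permutations is at most
$$2^sn^s/c!\le(2e)^s\,n^s/s^c.$$

Finally, $s^c/n^s\le n^{-s/2}$ and $R/2-1\ge1/2$. Therefore
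$$\mathbb E\operatorname{aut}G-1\le\sum_{s=2}^n\ \sum_{1\le c\le s/2}(2eC_1)^s\Bigl(\frac{s^c}{n^s}\Bigr)^{R/2-1}\le\sum_{s=2}^n s\,\bigl(2eC_1n^{-1/4}\bigr)^s=O(n^{-1/2}).\qquad\square$$

*Proof of Theorem 1(ii).* The isomorphism class of $G$ has $n!/\operatorname{aut}G$ members, so
$$P_n^*(\varphi)=\frac{\mathbb E[\mathbf 1_{G\models\varphi}\operatorname{aut}G]}{\mathbb E\operatorname{aut}G}.$$
For $R\ge3$, Lemma 5 and $\operatorname{aut}G\ge1$ give $P_n^*(\varphi)=P_n(\varphi)+O(n^{-1/2})$.

For $R=1$ the only types are an isolated vertex and an end of an edge. Both have $\chi>0$, so whp both occur at least $t$ times in $G$. Both also occur at least $t$ times in all but at most $2t$ of the $\lfloor n/2\rfloor+1$ unlabelled graphs. By Hanf's theorem the two limits agree, and equal $0$ or $1$. $\square$

This completes the proof of Koponen's theorem and of its extension to $R=3,4$.

## 6. Two complements

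### The unlabelled case $R=2$

*Proof of Theorem 1(iii).* Let $g_n$ be the number of unlabelled $n$-vertex graphs of maximum degree at most 2. Their components are paths and cycles, and exactly $g_n-g_{n-1}$ of them have no isolated vertex. Also $g_n$ is at least the number of partitions of $n$, so it grows faster than any polynomial.

Fix $k$. At most $(n+1)^{3k}=o(g_n)$ of the graphs have fewer than $k$ distinct component sizes. From any other graph without isolated vertices, we obtain at least $k$ different graphs by erasing the edges of one component. Each result comes from at most two such graphs, since its isolated vertices must be reassembled into a path or a cycle. Hence $g_n-g_{n-1}\le2g_n/k+o(g_n)$. As $k$ is arbitrary, $g_{n-1}\sim g_n$.

Following Compton [6], fix a graph $J$ of maximum degree at most 2 in which every type occurs at least $t$ times. The number of unlabelled $n$-vertex graphs of the form $J\sqcup G'$ is $g_{n-|V(J)|}\sim g_n$. By Hanf's theorem they all agree on $\varphi$. $\square$

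The exception $R=2$ in (ii) is necessary. The sentence "there is an isolated vertex" has unlabelled limit $1$, but labelled limit $1-e^{-1}$ by Lemma 4(c).

### Koponen's structure theorems

For $R\ge2$, Theorems 2.1 and 3.1 of [9] are instances of Lemma 4.

- By (a), whp no connected subgraph of bounded size contains two cycles, or a cycle and a stub, or three stubs. In particular, the minimum degree is at least $R-2$.
- If $R\ge3$, a component with $p$ vertices has $\chi=p(1-R/2)<0$. So whp there is no component of bounded size.
- By (c), the numbers of vertices of degree $R-2$, of $p$-cycles, and of $p$-edge paths with both ends of degree $R-1$ are asymptotically independent Poisson variables. Their means are $R-1$, $(R-1)^p/(2p)$ and $(R-1)^{p+1}/2$.
- By (b), applied to one vertex with one stub, whp there are $(1+o(1))\sqrt{Rn}$ vertices of degree $R-1$.

## Appendix: the standard proof of Hanf's theorem

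Let $\varphi$ have quantifier rank at most $k$, where $k\ge1$. Put $r_0=0$, $r_{j+1}=3r_j+1$ and $r=r_k$. Let $t$ exceed $k$ times the largest possible size of an $r$-ball. Take two graphs with the same numbers $\min(X_\tau,t)$. Their truncated counts then also agree at every smaller radius.

It suffices that Duplicator wins the $k$-round Ehrenfeucht–Fraïssé game. When $j$ rounds remain, she maintains a pebble-preserving isomorphism between the $r_j$-neighbourhoods of the two pebbled sets. Suppose $j+1$ rounds remain and Spoiler picks $x$.

If $x$ is within distance $2r_j+1$ of a pebble, she answers using the isomorphism. Otherwise, consider the vertices whose $r_j$-ball is isomorphic to that of $x$. The two graphs have equally many of these within distance $2r_j+1$ of the pebbles, and this number is less than $t$. So the other graph also has one farther away, and she picks it. The new balls are disjoint from and non-adjacent to the old $r_j$-neighbourhoods, so the invariant is preserved. $\square$
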